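\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{Def}[theorem]{Definition}

\begin{document}
\title{Optimal criteria for the semisimpleness of linked nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which instances of the intersection property force an exact linked net over a $\Z^n$-quiver, with objects in a semisimple Abelian category, to be semisimple. In particular, the criterion of Esteves, Santos and Vital holds without local finiteness. For locally finite nets, $n-1$ equations per vertex suffice and no fewer do. For those of length at most $r$, where $2\le r\le n$, the least number of equations has order $r\log(2n/r)$. The nets giving these lower bounds arise from degenerations of linear series.
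\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Linked Nets $\cdot$ Quiver Representations $\cdot$ Linear Series

\tableofcontents

\section{Introduction}

Our aim is to determine exactly what must be checked in order to know that a quiver representation of the kind produced by a degeneration of linear series is a direct sum of representations of dimension one.

When the limit is a curve of compact type with two components there is nothing to check. The decomposition is then given by the adapted bases of Eisenbud and Harris \cite[Lem.~2.3]{EH}, which reappear in work by Osserman \cite{Os1} and by Esteves and Osserman \cite{EO}. Over more general graphs exactness no longer provides such bases; see \cite[Ex.~A.2.3]{Os2}. For chains of three curves, Mu\~noz \cite{Mu} characterized their existence by a distributive law, and also by the case of equality in a dimension count.

The general criterion is due to Esteves, Santos and Vital \cite{ESV}. They show that a degeneration to a scheme with $n+1$ components yields an \emph{exact linked net} over a \emph{$\Z^n$-quiver}, an infinite quiver whose arrows come in $n+1$ types; see Section~\ref{nets}. For a set $I$ of types, let $\varphi^v_I$ be the map along a path that leaves the vertex $v$ and uses each type in $I$ once. The \emph{intersection property} at $v$ requires that
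\begin{equation}\label{IP}
\Big(\sum_{p=1}^m\Ker\varphi^v_{I_p}\Big)\cap\Ker\varphi^v_{I_0}=\sum_{p=1}^m\Ker\varphi^v_{I_p\cap I_0}
\end{equation}
for all $m$ and all $I_0,\dots,I_m$. Their main result \cite[Thms.~9.4 and 9.8]{ESV} says that a \emph{locally finite} exact linked net in a semisimple Abelian category is semisimple if and only if it has this property at every vertex. We call an instance of \eqref{IP} an \emph{identity}. The number of identities is doubly exponential in $n$.

We remove the finiteness hypothesis and find out which identities are needed. The objects of an exact linked net in a semisimple category have a common length, which we call the length of the net. We prove the following.
\begin{enumerate}
\item An exact linked net in a semisimple category, locally finite or not, is semisimple if and only if it has the intersection property everywhere. More precisely, say that \eqref{IP} \emph{detects} a set of types $B$ if $B-I_0$ consists of one type $j$, and the minimal sets among $B-I_1,\dots,B-I_m$ are the singletons of $B-\{j\}$. Then a set of identities characterizes semisimpleness in length at most $r$ \emph{if and only if} each $B$ with $3\le|B|\le r+1$ is detected by one of them. This is our main result, Theorem~\ref{main}.
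\item For locally finite nets it is enough to check that
\[
(Y_0+\dots+Y_{j-1})\cap Y_j=(Y_0\cap Y_j)+\dots+(Y_{j-1}\cap Y_j)\quad\text{for }j=2,\dots,n,
\]
where $Y_i$ is the image of the arrow of type $i$ arriving at the vertex. No set of fewer than $n-1$ identities is enough. In length at most $r$, for $2\le r\le n$, the least number of identities is $r\log(2n/r)$ up to absolute constant factors; see Theorem~\ref{count}.
\item If the net is generated by a finite set $H$, these $n-1$ identities need only be checked on an explicit set of at most $|H|^n$ vertices, the \emph{core} of $H$. All exact linked nets generated by $H$ are semisimple if and only if the core is empty; see Proposition~\ref{core}. The cases where $n=1$ or $H$ is a polygon are \cite[Cor.~9.6 and Prop.~10.1]{ESV}.
\end{enumerate}
Theorem~\ref{abelian} gives the form the criterion takes in an arbitrary Abelian category. The nets proving the sharpness of (2) and (3) arise from linear series on any given regular projective degeneration; see Proposition~\ref{geometric}. We do not compute the least size of a set of identities as in (1), which Theorem~\ref{main} turns into a question about finite sets; Example~\ref{binom} shows it is at most $\binom n2$.

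We treat a net as if it were a graded module over $k[x_0,\dots,x_n]/(x_0\cdots x_n)$. It need not be one, as its maps commute only up to scalars, so we argue directly, but several ideas are borrowed from module theory. Our generators at infinity are modeled on the flat covers of multigraded modules studied by Miller \cite{Mi} and by Hyry and Puuska \cite{HP}. The sufficiency of the $n-1$ identities imitates the regular sequence criterion for freeness, and our use of the height of an ideal of coefficients follows the order ideals of Evans and Griffith \cite{EG}. The bound $r+1$ comes from Proposition~\ref{helly}, a counterpart for nets of the Helly theorems of Klyachko \cite[Thm.~6.1.2]{Kl} for flags and of Kashyap, Kaveh, Manon and Tsvelikhovskiy \cite{KKMT} for lattices; its proof uses neither. Finally, the upper bound in bounded length uses the selective families of Koml\'os and Greenberg \cite{KG}; see also \cite{CMS}.

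Section~\ref{nets} sets up the notation. In Section~\ref{standard} we cover a net by standard nets, and in Section~\ref{relations} we study the kernel of the cover. Section~\ref{localization} reduces questions about nets of length $r$ to $r+1$ arrow types. Section~\ref{onerelation} constructs the extremal examples. The main theorems are proved in Section~\ref{criteria} and applied in Section~\ref{applications}.

Throughout, $k$ is a field and $\A$ is a $k$-linear Abelian category, called semisimple if each object is a finite direct sum of simple ones. We write $\ell$ for length, and use elements in diagram chases, as the Freyd--Mitchell theorem allows. Let $n\ge1$, $T:=\{0,\dots,n\}$ and $S:=k[x_0,\dots,x_n]$. For $I\subseteq T$, let $e_I\in\Z^T$ be its indicator vector, $x_I:=\prod_{i\in I}x_i$ and $\fp_I:=(x_i\mid i\in I)$. We abbreviate $I\cup\{i\}$ and $I-\{i\}$ to $I+i$ and $I-i$.

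\section{Linked nets}\label{nets}

By \cite[Prop.~2.4]{ESV} there is only one $\Z^n$-quiver $Q$ up to isomorphism. We take its vertex set to be $Q_0:=\Z^T/\Z e_T$, with an arrow of type $i$ from $v$ to $v+e_i$ for each $v\in Q_0$ and $i\in T$. The \emph{type} of a path is the vector $a\in\N^T$ counting its arrows of each type. The path is \emph{admissible} if $\supp a\ne T$.

A representation $V$ of $Q$ in $\A$ is a \emph{weakly linked net} if the maps along two paths with the same origin and type differ by a nonzero scalar factor, and the maps along non-admissible paths vanish. We then write $x^a\colon V_v\to V_{v+a}$ for the map along any path of type $a$. The kernels and images of these maps form subrepresentations $\Ker x^a$ and $x^aV$. For a monomial ideal $\fa\subseteq S$, let $\fa V$ be the sum of the $x^aV$ over the generators $x^a$ of $\fa$.

\begin{Def}
A weakly linked net $V$ is a \emph{linked net} if $\Ker x^a\cap\Ker x^b=0$ whenever $a$ and $b$ have disjoint supports. It is \emph{exact} if $\Ker x_I=x_{T-I}V$ for each $I\subseteq T$. It is \emph{locally finite} if for each $v$ only finitely many $a$ have $(x^aV)_v\ne0$. It is \emph{generated} by $H\subseteq Q_0$ if no proper subrepresentation contains $V_h$ for all $h\in H$.
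\end{Def}

These definitions are equivalent to those in \cite[\S4]{ESV}; see Lemma~6.1 there. Finitely generated nets are locally finite \cite[Prop.~6.5]{ESV}. The next lemma restates parts of \cite[Lems.~6.6 and 8.1]{ESV}.

\begin{Lem}\label{kernels}
A weakly linked net $V$ is an exact linked net if and only if
\begin{equation}\label{K}
\Ker x^a=x_{T-\supp a}V\quad\text{for each }a\in\N^T.
\end{equation}
In this case,
\begin{equation}\label{M}
x_JV\cap x_KV=x_{J\cup K}V\quad\text{for all }J,K\subseteq T.
\end{equation}
\end{Lem}

\begin{proof}
In an exact linked net, $x_i$ is injective on $x_iV=\Ker x_{T-i}$. Hence $\Ker x^{a+e_i}=\Ker x^a$ if $a_i>0$, and \eqref{K} follows from exactness. Conversely, \eqref{K} includes exactness and gives
$x_JV\cap x_KV=x_J\Ker(x_{T-K}x_J)=x_Jx_{K-J}V$.
This is \eqref{M}, and the case $J\cup K=T$ says that $V$ is linked.
\end{proof}

If $V$ is exact, both $V_v$ and $V_{v+e_i}$ have filtrations with quotients $(x_iV)_{v+e_i}$ and $(x_{T-i}V)_v$. So, if $\A$ is semisimple, all the $V_v$ have the same length, the \emph{length} of $V$.

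\begin{Def}
An \emph{identity} is a pair $E=(\fa,J)$ of a nonzero squarefree monomial ideal $\fa$ and a subset $J\subseteq T$. Its number of \emph{terms} is the number of minimal generators of $\fa$. A net $V$ \emph{satisfies $E$ at $v$} if
\[
(\fa V)_v\cap(x_JV)_v=\big((\fa\cap(x_J))V\big)_v,
\]
and it \emph{satisfies $E$} if it does so at every vertex.
\end{Def}

For exact nets this is \eqref{IP}, with $J=T-I_0$ and $\fa=(x_{T-I_1},\dots,x_{T-I_m})$.

\begin{Def}
For $j\in B\subseteq T$ with $|B|\ge2$, put $E(B,j):=(\fp_{B-j},\{j\})$. Put $E_j:=E(\{0,\dots,j\},j)$. The \emph{trace} $E|_B$ of $E=(\fa,J)$ is the identity obtained by setting $x_i=1$ for each $i\notin B$, both in $\fa$ and in $x_J$. We say that $E$ \emph{detects} $B$ if $E|_B=E(B,j)$ for some $j\in B$.
\end{Def}

By \eqref{M}, every exact linked net satisfies $E(B,j)$ when $|B|=2$.

\section{Standard nets}\label{standard}

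A net that is not locally finite may have generators infinitely far away. We first describe their positions.

A \emph{source} is a pair $\alpha=(U,u+\Z^U)$, where $U=U_\alpha$ is a proper subset of $T$ and $u+\Z^U$ is a coset in $Q_0$. The sources with $U=\emptyset$ are the vertices. For each vertex $v$ there is a unique $d\in\Z^T$ with
\begin{equation}\label{d}
v=u+d\quad\text{and}\quad\min_{i\notin U}d_i=0.
\end{equation}
Let $\delta(\alpha,v)$ be obtained from $d$ by replacing $d_i$ with $\infty$ for $i\in U$, and let $\sigma(\alpha,v)\subsetneq T$ be its support. For fixed $v$, the map $\alpha\mapsto\delta(\alpha,v)$ is a bijection from the sources to the vectors in $(\N\cup\{\infty\})^T$ having a zero entry.

\begin{Def}
A \emph{standard net} with source $\alpha$ and fiber $W$ is a representation isomorphic to one with $W$ at every vertex, in which the arrow of type $i$ leaving $v$ acts as zero if $\sigma(\alpha,v)+i=T$, and as a nonzero scalar otherwise.
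\end{Def}

In a standard net, a path of type $a$ leaving $v$ acts as zero if $\sigma(\alpha,v)\cup\supp a=T$. Otherwise it acts as an isomorphism, and $\delta(\alpha,v+a)=\delta(\alpha,v)+a$. Thus a path of type $a$ \emph{arriving} at $v$ acts as an isomorphism if $a\le\delta(\alpha,v)$, and as zero otherwise. In particular, for a squarefree monomial ideal $\fa$, the object $(\fa V)_v$ is $V_v$ if $x_{\sigma(\alpha,v)}\in\fa$, and zero otherwise. It follows that standard nets are exact linked nets satisfying every identity.

A direct sum $F$ of standard nets need not be a weakly linked net, as the scalars may differ between summands. Still, $\fa F$ is well defined, summand by summand. When we apply $x^a$ to elements of $F$, we choose a path of type $a$.

\begin{Def}
A weakly linked net $V$ is \emph{tame} if, for each vertex $v$, there are only finitely many distinct subobjects $(x^aV)_v$, and $(\fa V)_v$ is a direct summand of $V_v$ for each monomial ideal $\fa$.
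\end{Def}

\begin{Lem}\label{stable}
If $\A$ is semisimple, every weakly linked net is tame. If $V$ is tame, for each $v$ there is $c\ge1$ such that $(x^aV)_v$ depends only on the numbers $\min(a_i,c)$.
\end{Lem}

\begin{proof}
If $\A$ is semisimple, the monomials $x^a$ with $\ell((x^aV)_v)\le p$ span an ideal for each $p=0,\dots,\ell(V_v)$. Let $c$ exceed all exponents in the minimal generators of these ideals. Truncating $a$ at $c$ can only enlarge $(x^aV)_v$, and preserves its length, so leaves it unchanged. Hence $V$ is tame. For the second statement argue likewise with the finitely many ideals $(x^a\mid (x^aV)_v\subseteq(x^bV)_v)$, for $b\in\N^T$.
\end{proof}

For tame $V$ we may therefore define $x^\delta V$ for $\delta\in(\N\cup\{\infty\})^T$, reading $\infty$ at each vertex as a large integer. Put $V^U:=x_U^\infty V$. Notice that $V^\emptyset=V$ and $x_{T-U}V^U=0$.

\begin{Lem}\label{divisible}
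Let $V$ be a tame exact linked net and $U\subseteq T$. Then $V^U$ is an exact linked net in which the $x_i$ for $i\in U$ are isomorphisms. It satisfies every identity that $V$ satisfies.
\end{Lem}

\begin{proof}
For $i\in U$ we have $x_iV^U=V^U$, and $x_i$ is injective on $x_iV\supseteq V^U$. So, given $y\in V^U_v$ and $c\ge0$, there is a unique $y'\in V^U$ with $y=x_U^cy'$. If $x^ay=0$, then $x^ay'=0$, whence $y'\in\fc V$ for $\fc:=(x_{T-\supp a})$. If $V$ satisfies $(\fa,J)$ and $y\in\fa V^U\cap x_JV^U$, then $y'$ lies in the same intersection, whence $y'\in\fc V$ for $\fc:=\fa\cap(x_J)$. In both cases $y\in(x_U^c\fc V)_v$, which equals $(\fc V^U)_v$ for large $c$.
\end{proof}

For a source $\alpha=(U,u+\Z^U)$, put
\[
W_\alpha:=(V^U/\fp_{T-U}V^U)_u.
\]
Up to isomorphism it does not depend on $u$, by Lemma~\ref{divisible}. If $x_i$ is an isomorphism at every vertex of $V$, then $x_iV^U=V^U$ for each $U$, so $W_\alpha=0$ unless $i\in U_\alpha$.

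\begin{proposition}\label{cover}
Let $V$ be a tame exact linked net. Only finitely many $W_\alpha$ are nonzero, and there are standard subnets $F(\alpha)\subseteq V$, with source $\alpha$ and fiber $W_\alpha$, having the following property. Let
\[
F:=\bigoplus_\alpha F(\alpha),\qquad F^U:=\bigoplus_{U_\alpha\supseteq U}F(\alpha),\qquad Z^U:=F^U\cap\Ker\pi,
\]
where $\pi\colon F\to V$ is the sum map. Then $\pi(F^U)=V^U$ and $Z^U\subseteq\fp_{T-U}F^U$ for each $U\subsetneq T$.
\end{proposition}

\begin{proof}
For $\alpha=(U,u+\Z^U)$, use tameness to identify $W_\alpha$ with a complement of $(\fp_{T-U}V^U)_u$ in $V^U_u$. Given $v$, let $d$ be as in \eqref{d} and $\delta:=\delta(\alpha,v)$. The negative entries of $d$ lie in $U$, so $x^d\colon V^U_u\to V^U_v$ is defined up to a nonzero scalar. By \eqref{K} for $V^U$, its kernel lies in $x_iV^U$ for any $i\notin U$ with $d_i=0$. Hence $x^d$ is injective on $W_\alpha$, and
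\begin{equation}\label{split}
(x^\delta V)_v=x^dW_\alpha\oplus\sum_{i\notin U}(x^{\delta+e_i}V)_v.
\end{equation}
Put $F(\alpha)_v:=x^dW_\alpha$. If $\sigma(\alpha,v)+i=T$, then $x_ix^d=0$ because $x_{T-U}V^U=0$. Otherwise $d+e_i$ is the vector that \eqref{d} attaches to $v+e_i$. So $F(\alpha)$ is a standard subnet.

Fix $v$ and take $c$ as in Lemma~\ref{stable}. By \eqref{split}, $W_\alpha=0$ unless $\delta(\alpha,v)$ lies in the finite set $\{0,\dots,c-1,\infty\}^T$. Descending induction on $\delta$ in this set, using \eqref{split}, gives
\[
(x^\delta V)_v=\sum_{\delta(\beta,v)\ge\delta}F(\beta)_v;
\]
both sides vanish if $\delta$ has no zero entry. Now let $\delta$ be $\infty$ on $U$ and $0$ elsewhere. We obtain $\pi(F^U_v)=V^U_v$. Moreover, if $\alpha$ is the source with $\delta(\alpha,v)=\delta$, all the summands of $F^U_v$ other than $F(\alpha)_v$ lie in $\fp_{T-U}F^U$. Since $F(\alpha)_v$ meets $\fp_{T-U}V^U$ trivially by \eqref{split}, the last assertion follows.
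\end{proof}

If $V$ is locally finite, then $V^U=0$ for $U\ne\emptyset$. So the sources occurring in $F$ are vertices, and $V$ is finitely generated.

Suppose $\A$ is semisimple. By the proposition, each nonzero exact linked net contains a standard net with simple fiber. Thus the simple objects of the category of exact linked nets are the nets of length one, and these are standard. We call $V$ \emph{semisimple} if it is a direct sum of such nets. For locally finite nets this is the notion in \cite{ESV}. Put $\mu(V):=\sum_\alpha\ell(W_\alpha)$.

\begin{Cor}\label{mu}
Let $V$ be an exact linked net of length $r$ in a semisimple category. Then $\mu(V)\ge r$. Equality holds if and only if $\pi$ is an isomorphism, if and only if $V$ is semisimple.
\end{Cor}

\begin{proof}
The map $\pi$ is surjective and $\ell(F_v)=\mu(V)$. If $\pi$ is an isomorphism, decomposing the $W_\alpha$ decomposes $V$. Conversely, $\mu$ is additive on direct sums, and $\mu=1$ for a standard net with simple fiber, by \eqref{split}.
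\end{proof}

For limit linear series on a chain of three curves, this is the dimension count of Mu\~noz \cite{Mu}.

\section{Relations}\label{relations}

In this section $V$ is a tame exact linked net for which $\pi$ is \emph{not} injective. Choose $U\subsetneq T$ maximal with $Z^U\ne0$, and put $Z:=Z^U$. Thus $Z\cap F^{U+i}=0$ for each $i\notin U$.

\begin{Lem}\label{nakayama}
The following statements hold:
\begin{enumerate}
\item There is a vertex $v$ with $Z_v\ne\sum_{i\notin U}(x_iZ)_v$.
\item If $V^U$ satisfies $(\fa,J)$ at $v$, or if $\fa=0$, then at $v$ we have
\[
Z\cap(\fa+(x_J))F^U=(Z\cap\fa F^U)+x_JZ.
\]
\item If $Z_v\subseteq(\fp_BF^U)_v$ with $|B|\le2$, then $Z_v=\sum_{i\in B}(x_iZ)_v$.
\end{enumerate}
\end{Lem}

\begin{proof}
Were (1) false, each $Z_v$ would be the sum of the images of $Z$ along the paths of any prescribed length that arrive at $v$ and use no type in $U$. A long enough such path uses some type $i\notin U$ more times than any finite entry of any $\delta(\alpha,v)$ with $W_\alpha\ne0$. It therefore maps $Z$ into $Z\cap F^{U+i}=0$. So $Z=0$, a contradiction.

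For (2), let $z=f+x_Jg\in Z_v$ with $f\in\fa F^U$ and $g\in F^U$. Then $x_J\pi(g)$ lies in $\fa V^U\cap x_JV^U$, which equals $x_J(\fa:x_J)V^U$ at $v$. By exactness, $\pi(g)\in\fc V^U=\pi(\fc F^U)$, where $\fc:=(\fa:x_J)+(x_{T-J})$. Write $g=z'+g'$ with $z'\in Z$ and $g'\in\fc F^U$. Then $z-x_Jz'=f+x_Jg'$ lies in $Z\cap\fa F^U$. The reverse inclusion is clear.

For (3), with $B=\{i,j\}$, apply (2) first to $E(B,j)$, which always holds, and then to $(0,\{i\})$. For $|B|=1$ only the second step is needed, and $B=\emptyset$ is trivial.
\end{proof}

Write $z_\alpha$ for the component of $z\in F_v$ in $F(\alpha)_v$. Let $\fb$ be the ideal generated by the $x_{\sigma(\alpha,v)}$ for all $\alpha$ and $v$ such that $z_\alpha\ne0$ for some $z\in Z_v$. It is the smallest squarefree monomial ideal with $Z\subseteq\fb F^U$. By Proposition~\ref{cover} and Lemma~\ref{nakayama},
\begin{equation}\label{height}
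\fb\subseteq\fp_{T-U},\quad\text{but}\quad\fb\not\subseteq\fp_B\ \text{ if }B\subseteq T-U\text{ and }|B|\le2.
\end{equation}
The next lemma transfers identities from the net to this ideal.

\begin{Lem}\label{transfer}
Suppose $V$ satisfies $(\fa,J)$. Let $U\subseteq G\subseteq T$ with $J\not\subseteq G$. If $x_G\fb\subseteq\fa+(x_J)$, then $x_G\fb\subseteq\fa$.
\end{Lem}

\begin{proof}
Suppose not. Then there are a source $\alpha$, a vertex $v$ and $z\in Z_v$ such that
\begin{equation}\label{bad}
z_\alpha\ne0\quad\text{and}\quad x_{G\cup\sigma(\alpha,v)}\notin\fa.
\end{equation}
Since $x_T\in\fa$, we have $G\cup\sigma(\alpha,v)\ne T$. So $(x_Gz)_\alpha\ne0$ and $\sigma(\alpha,v+e_G)=G\cup\sigma(\alpha,v)$. Now $x_Gz\in(\fa+(x_J))F^U$. By Lemmas~\ref{divisible} and~\ref{nakayama}, $x_Gz=f+x_Jz_1$, where $f\in\fa F^U$ and $z_1\in Z_{v_1}$ for $v_1:=v+e_G-e_J$. By \eqref{bad}, $f_\alpha=0$, so $(x_Jz_1)_\alpha\ne0$. It follows that $(z_1)_\alpha\ne0$ and $\sigma(\alpha,v_1)\subseteq G\cup\sigma(\alpha,v)$. Hence \eqref{bad} holds for $v_1$ and $z_1$. Repeating, for each $c\ge1$ we get an element $z_c$ of $Z$ at $v_c:=v+c(e_G-e_J)$ with $x_Jz_c\ne0$.

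Pick $j\in J-G$, and let $\beta$ be a source with $j\notin U_\beta$. The vector $e_G-e_J$ is $-1$ on $J-G$ and nonnegative elsewhere. So, for large $c$, all zero entries of $\delta(\beta,v_c)$ lie in $J-G$, and thus $x_J$ kills $F(\beta)_{v_c}$. As $F$ has finitely many nonzero summands, $x_Jz_c\in Z\cap F^{U+j}=0$ for large $c$, a contradiction.
\end{proof}

\begin{proposition}\label{obstruction}
There is $B\subseteq T$ with $|B|\ge3$ such that $V$ satisfies no identity detecting $B$, and $B$ contains no type $i$ for which $x_i$ is an isomorphism at every vertex.
\end{proposition}

\begin{proof}
Choose $B\subseteq T-U$ minimal with $\fb\subseteq\fp_B$. By \eqref{height}, $B$ exists and $|B|\ge3$. If $x_i$ is everywhere an isomorphism, then $F^{U+i}=F^U$, so $i\in U$ and $i\notin B$.

Suppose $V$ satisfies an identity $(\fa,J)$ with trace $E(B,j)$, and put $G:=T-B$. Then $x_Gx_j\in(x_J)$, and $x_Gx_i\in\fa$ for $i\in B-j$. Hence $x_G\fb\subseteq\fa+(x_J)$. Lemma~\ref{transfer} gives $x_G\fb\subseteq\fa\subseteq\fp_{B-j}$. Thus $\fb\subseteq\fp_{B-j}$, against the minimality of $B$.
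\end{proof}

\begin{proposition}\label{flag}
If $V$ is locally finite, there is a vertex $v$ at which one of $E_2,\dots,E_n$ fails, and such that $Z_v\not\subseteq(\fp_BF)_v$ whenever $|B|\le2$.
\end{proposition}

\begin{proof}
Here $U=\emptyset$. Take $v$ as in Lemma~\ref{nakayama}(1). The second assertion follows from part (3) of that lemma. Recall that $Z\subseteq\fp_TF$. If $E_2,\dots,E_n$ held at $v$, applying part (2) successively to $E_n,\dots,E_1$ and $(0,\{0\})$ would give $Z_v=\sum_i(x_iZ)_v$.
\end{proof}

\section{Localization}\label{localization}

In this section $\A$ is semisimple and $V$ is an exact linked net of length $r$.

\begin{Lem}\label{loc}
Let $\emptyset\ne B\subseteq T$ and $G:=T-B$. There is an exact linked net $L_B$ of length at most $r$, in which the $x_i$ for $i\in G$ are isomorphisms, such that:
\begin{enumerate}
\item On any finite set of vertices, and up to nonzero scalar factors on the maps, $L_B$ is isomorphic to $v\mapsto(V/x_BV)_{v+a}$ for all $a\in\N^G$ with large enough entries.
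\item $L_B$ satisfies $E$ at $v$ if and only if $V$ satisfies $E|_B$ at $v+ce_G$ for all large $c$.
\item $L_B$ satisfies every identity that $V$ satisfies.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\overline V:=V/x_BV=V/\Ker x_G$. By \eqref{K}, the kernel of $x^b$ on $\overline V$ is
\[
\Ker(x_Gx^b)/\Ker x_G=x_{B-\supp b}\overline V.
\]
In particular, $x_i$ is injective on $\overline V$ for $i\in G$. So $\ell(\overline V_{v+a})$ is a bounded nondecreasing function of $a\in\N^G$, hence constant for $a\ge a(v)$, say. Identify these objects by means of the $x^{a-a(v)}$, and call the result $(L_B)_v$. For large $a$, the map $x_i\colon\overline V_{v+a}\to\overline V_{v+e_i+a}$ gives a map $(L_B)_v\to(L_B)_{v+e_i}$, independent of $a$ up to a nonzero scalar. Choosing one for each arrow, we get a weakly linked net satisfying (1), in which the $x_i$ for $i\in G$ are isomorphisms. The displayed formula now gives \eqref{K} for $L_B$.

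Since those $x_i$ are isomorphisms, $E$ and $E|_B$ are equivalent for $L_B$. All subobjects of $V$ occurring in $E|_B$ contain $x_BV$, so $E|_B$ holds for $V$ at a vertex if and only if it holds there for $\overline V$. This proves (2). Finally, if $V$ satisfies $(\fa,J)$, then
$x_G(\fa\overline V\cap x_J\overline V)\subseteq(\fa\cap(x_J))\overline V$
because $x_Gx_BV=0$. The same holds in $L_B$, where $x_G$ can be cancelled.
\end{proof}

\begin{proposition}\label{helly}
If $V$ is not semisimple, then $L_B$ is not semisimple for some $B$ with $|B|\le r+1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{obstruction}, some $E(C,j)$ fails for $V$. Choose one with $|C|$ minimal, so $|C|\ge3$, and let $\Phi$ be the set of vertices where it fails.

Let $v\in\Phi$. None of the $(x_hV)_v$ for $h\in C-j$ lies in the sum of the others, as otherwise $E(C,j)$ at $v$ would follow from $E(C-h,j)$. They all contain $(x_CV)_v$, so
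\[
\ell\big((V/x_CV)_v\big)\ge|C|-1.
\]
Let $D(v)$ be the set of $i\notin C$ such that $x_i$ is not injective on $V_v$. For $i\notin C$ we have $\Ker x_i=x_{T-i}V\subseteq x_CV$. The sum of these kernels is direct, since $\Ker x_h\subseteq x_iV$ for $h\ne i$ and $\Ker x_i\cap x_iV=0$. Hence $\ell((x_CV)_v)\ge|D(v)|$, and therefore $|C|+|D(v)|\le r+1$.

Choose $v\in\Phi$ with $|D(v)|$ maximal, and put $B:=C\cup D(v)$. Let $i\notin B$. Then $x_i\colon V_v\to V_{v+e_i}$ is injective, hence an isomorphism. For $J\subseteq C$, it takes $(x_JV)_v$ onto $(x_{J+i}V)_{v+e_i}$, which equals $(x_JV)_{v+e_i}$ by \eqref{M}. So $v+e_i\in\Phi$. It also takes $\Ker x_h$ into $\Ker x_h$ for each $h$, so $D(v+e_i)\supseteq D(v)$, with equality by maximality. By induction, $v+\N^{T-B}\subseteq\Phi$. Thus $E(C,j)$ fails for $L_B$, by Lemma~\ref{loc}(2).
\end{proof}

\begin{Lem}\label{monotone}
Suppose $V$ is locally finite. Then each $L_B$ has length $r$. If $j\in B$ and $|B|\ge2$, then $\mu(L_B)\ge\mu(L_{B-j})$, with equality if $L_B$ satisfies $E(B,j)$.
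\end{Lem}

\begin{proof}
Put $G:=T-B$. The net $V$ is a quotient of $F$, whose finitely many sources $h$ are vertices. For $a\in\N^G$ with large entries and $i\in B$,
\begin{equation}\label{far}
\delta(h,v+a)_i=(v-h)_i-\min_{i'\in B}(v-h)_{i'}.
\end{equation}
One of these numbers is zero, so $(x_BV)_{v+a}=0$ and $L_B$ has length $r$. They do not depend on $a$, so $x_i^\infty L_B=0$ for $i\in B$. Thus the sources occurring for $L_B$ have $U_\alpha=G$, and
\[
\mu(L_B)=\sum_{v\in Q_0/\Z^G}\ell\big((L_B/\fp_BL_B)_v\big).
\]

Fix $v$ and put $M_c:=(L_B/\fp_{B-j}L_B)_{v+ce_j}$ for $c\in\Z$. By \eqref{far}, $M_c=0$ for $c\ll0$. For $c\gg0$, the objects $M_c$ and $(L_{B-j}/\fp_{B-j}L_{B-j})_v$ have the same length, namely that of $V/\fp_{B-j}V$ at $v+ce_j+a$ for large $a\in\N^G$. This length is therefore the total length of the cokernels of the maps $x_j\colon M_{c-1}\to M_c$, minus the total length of their kernels. The cokernels are the $(L_B/\fp_BL_B)_{v+ce_j}$. Summing over $v\in Q_0/\Z^{G+j}$ gives the inequality.

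If $L_B$ satisfies $E(B,j)$, the kernels vanish. Indeed, $x_jy\in\fp_{B-j}L_B$ then implies $y\in\fp_{B-j}L_B+\Ker x_j$, and $\Ker x_j=x_{T-j}L_B\subseteq\fp_{B-j}L_B$.
\end{proof}

\section{Nets with one relation}\label{onerelation}

Let $b_1,\dots,b_q\in\N^T$ be nonzero vectors such that $\fb:=(x^{b_1},\dots,x^{b_q})$ has height at least~$3$. Let $g_1,\dots,g_q$ be the basis of $S^q$, and put
\[
\rho:=\sum_px^{b_p}g_p,\qquad N:=S^q/S\rho,\qquad V(\fb):=N/x_TN.
\]
We grade by $Q_0$, giving $g_p$ degree $-b_p$, and view $V(\fb)$ as a weakly linked net of vector spaces. If no generators of $\fb$ are specified, we use the minimal ones.

\begin{proposition}\label{example}
The net $V(\fb)$ is an exact linked net of dimension $q-1$, generated by the vertices $-b_p$. It is not semisimple. It satisfies $(\fa,J)$ if
\begin{equation}\label{colon}
(\fa+(x_J)):\fb=(\fa:\fb)+(x_J).
\end{equation}
\end{proposition}

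\begin{proof}
Let $y$ be a monomial with $(\fa+(y)):\fb=(\fa:\fb)+(y)$. We claim that $\fa N:y=(\fa:y)N$. Indeed, if $g\in S^q$ and $yg\in s\rho+\fa S^q$, then $s\fb\subseteq\fa+(y)$. So $s=s'+ys''$ with $s'\rho\in\fa S^q$, whence $g-s''\rho\in(\fa:y)S^q$.

For $y=x_J$ the claim gives the last assertion, since $x_T\in\fa\cap(x_J)$. The claim also applies to $\fa=(x_T)$ and any $y$, because the associated primes of an ideal generated by two monomials have height at most $2$. This gives \eqref{K}. Finally, $(x_T):\fb=(x_T)$, so $\rho$ generates a free module over $S/(x_T)$, a ring whose graded pieces have dimension one. So $V(\fb)$ has dimension $q-1$. As $\mu(V(\fb))=\dim N/\fp_TN=q$, it is not semisimple, by Corollary~\ref{mu}.
\end{proof}

The net $V(\fp_B)$ comes from $|B|$ general lines in $k^{|B|-1}$. Three such lines give the counterexample in \cite[Ex.~10.2]{ESV}, and the same configuration shows the sharpness of the Helly number in \cite{KKMT}.

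\begin{Lem}\label{lines}
Let $B\subseteq T$ with $|B|\ge3$, and $V:=V(\fp_B)$.
\begin{enumerate}
\item If $(\fa,J)$ fails for $V$, then it has at least $|B|-1$ terms, and $|J\cap B|=1$.
\item The net $L_B$ is not semisimple, but satisfies every identity not detecting $B$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $(\fa,J)$ fails, so does \eqref{colon}. Hence there is a monomial $s\notin(x_J)$ with $s\fp_B\subseteq\fa+(x_J)$ and $sx_j\notin\fa$ for some $j\in B$. As $s$ is not in the radical ideal $\fa+(x_J)$, no $x_i$ with $i\in B$ divides it. Since $x_J$ divides $sx_j$, we get $J\cap B=\{j\}$. For $i\in B-j$, the monomial $sx_i$ must then be divisible by a minimal generator $x_K$ of $\fa$, and $K\cap B=\{i\}$. This proves (1).

If moreover $(\fa,J)$ involves only types in $B$, we have found that $J=\{j\}$, $\fp_{B-j}\subseteq\fa$ and $x_j\notin\fa$. So $(\fa,J)=E(B,j)$. Thus, if $E$ does not detect $B$, then $V$ satisfies $E|_B$, and $L_B$ satisfies $E$ by Lemma~\ref{loc}(2). On the other hand, at $ce_{T-B}$ for $c\ge0$, the space of $V$ is $k^B/k(1,\dots,1)$, and the $x_iV$ for $i\in B$ are the images of the coordinate axes. These lines are distinct and each lies in the sum of the others. So $E(B,j)$ fails there, and hence fails for $L_B$.
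\end{proof}

Tensoring with a simple object is exact and faithful, and turns dimension into length. It therefore produces nets with the same properties in any nonzero semisimple $\A$.

\section{Criteria for semisimpleness}\label{criteria}

\begin{theorem}\label{abelian}
An exact linked net in an arbitrary $k$-linear Abelian category is a finite direct sum of standard nets if and only if it is tame and has the intersection property at every vertex.
\end{theorem}

\begin{proof}
In a finite direct sum of standard nets, each $(\fa V)_v$ is the sum of some of the summands, and every identity holds. Conversely, if $V$ is tame and satisfies every identity, then $\pi$ is an isomorphism by Propositions~\ref{cover} and~\ref{obstruction}.
\end{proof}

Tameness does not follow from the other conditions, even for finitely generated nets with objects of finite length. For $n=1$, place the $k[\epsilon]/(\epsilon^2)$-module $k[\epsilon]/(\epsilon^2)$ at each vertex. Let both arrows between one pair of neighbors act as $\epsilon$, those pointing away from the pair as $1$, and the remaining ones as $0$. This exact linked net has the intersection property but is not tame.

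From now on $\A$ is semisimple and nonzero. A set $\E$ of identities is a \emph{test} for a class of exact linked nets in $\A$ if the nets in the class satisfying all members of $\E$ are precisely the semisimple ones.

\begin{theorem}\label{main}
A set $\E$ of identities is a test for the exact linked nets of length at most $r$ if and only if each $B\subseteq T$ with $3\le|B|\le r+1$ is detected by a member of $\E$. In particular, an exact linked net in $\A$, locally finite or not, is semisimple if and only if it has the intersection property at every vertex.
\end{theorem}

\begin{proof}
If such a $B$ is not detected, Lemma~\ref{lines}(2) provides a net of length at most $|B|-1\le r$ that satisfies $\E$ and is not semisimple.

Conversely, semisimple nets satisfy all identities. Suppose $V$ has length at most $r$, satisfies $\E$ and is not semisimple. By Proposition~\ref{helly}, there is $B'$ with $|B'|\le r+1$ such that $L_{B'}$ is not semisimple. By Lemma~\ref{loc}, this net satisfies $\E$, and its maps $x_i$ for $i\notin B'$ are isomorphisms. Applying Proposition~\ref{obstruction} to it, we get $B\subseteq B'$ with $|B|\ge3$ that no member of $\E$ detects.
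\end{proof}

\begin{Cor}
Let $n,r\ge2$. The identities with at most $m$ terms form a test for the exact linked nets of length at most $r$ if and only if $m\ge\min(n,r)$. The same is true for the locally finite ones.
\end{Cor}

\begin{proof}
The identity $E(B,j)$ detects $B$ and has $|B|-1$ terms. For the converse, apply Lemma~\ref{lines}(1) with $|B|=\min(n,r)+1$.
\end{proof}

\begin{Exa}\label{binom}
For $1\le d<j\le n$, let $\fa_{d,j}$ be generated by the squarefree monomials of degree $d$ in $x_0,\dots,x_{j-1}$. The $\binom n2$ identities $(\fa_{d,j},\{j\})$ form a test for all exact linked nets: a set $B$ with $|B|\ge3$ is detected by the one with $j=\max B$ and $d=j+2-|B|$. In contrast, $E_2,\dots,E_n$ do not form such a test if $n\ge3$, as none of them detects $\{1,2,3\}$.
\end{Exa}

For locally finite nets there are more tests, and we can determine how small they can be. Let $\tau(n,r)$ be the least size of a test for the locally finite exact linked nets of length at most $r$.

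\begin{theorem}\label{count}
The following statements hold:
\begin{enumerate}
\item A set $\E$ is a test for all locally finite exact linked nets if and only if no proper squarefree monomial ideal $\fb$ of height at least $3$ satisfies \eqref{colon} for every $(\fa,J)\in\E$.
\item The identities $E_2,\dots,E_n$ form such a test, and $\tau(n,r)=n-1$ for $r\ge n$.
\item There is an absolute constant $\kappa$ such that, for $2\le r\le n$,
\[
\frac r{16}\log_2\frac{2n}r\le\tau(n,r)\le\kappa\, r\log_2\frac{2n}r.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If there is an ideal $\fb$ as in (1), then $\E$ is not a test, by Proposition~\ref{example}. Conversely, let $V$ be a locally finite exact linked net that satisfies $\E$ and is not semisimple. In Section~\ref{relations} we have $U=\emptyset$, so the ideal $\fb$ defined there is proper of height at least $3$, by \eqref{height}. The left-hand side of \eqref{colon} is generated by squarefree monomials $x_G$. Each lies in $(x_J)$ or, by Lemma~\ref{transfer}, in $\fa:\fb$. This proves (1). The first assertion in (2) follows from Proposition~\ref{flag}.

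We turn to the lower bounds. Let $\E$ be a test for the locally finite nets of length at most $r$. For $i\in T$, let $w_i\in\mathbb F_2^{\E}$ have entry $1$ at $(\fa,J)$ exactly when $i\in J$. By Proposition~\ref{example} and Lemma~\ref{lines}(1), each $B$ with $3\le|B|\le r+1$ meets one of the sets $J$ in exactly one element. In particular,
\begin{equation}\label{code}
\sum_{i\in B}w_i\ne0\quad\text{if }3\le|B|\le r+1.
\end{equation}
If $r\ge n$, the kernel of the linear map $\mathbb F_2^T\to\mathbb F_2^{\E}$ with columns $w_i$ thus contains no vector with three or more nonzero entries. But a subspace of dimension $d$ contains a vector with at least $d$ nonzero entries, namely the sum of a reduced echelon basis. Hence $n+1-|\E|\le2$, which finishes the proof of (2).

Let now $2\le r\le n$. No three of the $w_i$ are equal, since some $J$ contains just one of any three types. So we can select $m\ge(n-1)/2\ge n/4$ of them that are distinct and nonzero. Put $q:=\min(m,\lceil r/2\rceil)$. Then $r/4\le q\le r$ and $2q\le r+1$. By \eqref{code}, distinct subsets of at most $q$ selected vectors have distinct sums. Taking at most one vector from each of $q$ disjoint blocks of size $\lfloor m/q\rfloor$, we get
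\[
2^{|\E|}\ge\big(1+\lfloor m/q\rfloor\big)^q\ge\max\Big(2,\frac n{4r}\Big)^{r/4}\ge\Big(\frac{2n}r\Big)^{r/16}.
\]

It remains to prove the upper bound in (3). Put $B_0:=\{0,\dots,r\}$. There is a family $\mathcal J$ of $O(r\log(2n/r))$ nonempty subsets of $T-B_0$ such that each nonempty $D\subseteq T-B_0$ with $|D|\le r+1$ meets some member in exactly one element \cite{KG}. We recall the reason. Let $p\le\min(r+1,n)$ be a power of $2$. A random set containing each element independently with probability $1/(2p)$ meets a given $D$ with $p\le|D|<2p$ in exactly one element with probability at least $1/(2e)$. The logarithm of the number of such $D$ is $O(p\log(2n/p))$. By the union bound, $O(p\log(2n/p))$ sets serve them all. Now sum over $p$.

For $J\in\mathcal J$, let $\fa_J$ be generated by the $x_K$ with $|K|=n+1-r$ and $K\not\supseteq J$. If $|B|=r+1$ and $J\cap B=\{j\}$, the trace of $(\fa_J,J)$ on $B$ is $E(B,j)$. Indeed, every set $K$ of size $n+1-r$ meets $B$. It meets $B$ in $\{i\}$ exactly when $K=(T-B)+i$, and this set contains $J$ exactly when $i=j$.

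We claim that $E_2,\dots,E_r$ and the $(\fa_J,J)$ for $J\in\mathcal J$ form a test. Let $V$ be a locally finite exact linked net of length $r'\le r$ satisfying them, and write $\mu(B):=\mu(L_B)$. Each $L_B$ satisfies these identities, and hence their traces on $B$. By Proposition~\ref{obstruction}, $L_{\{0\}}$ is semisimple. So Lemma~\ref{monotone}, applied with $E_1,\dots,E_r$, gives $\mu(B_0)=\mu(\{0\})=r'$. Let $B\ne B_0$ have $r+1$ elements. Choose $J\in\mathcal J$ meeting $B-B_0$ in a single element $j$, and choose $i\in B_0-B$. Then $J\cap B=\{j\}$, so Lemma~\ref{monotone} gives
\[
\mu(B)=\mu(B-j)\le\mu(B-j+i).
\]
By induction on $|B-B_0|$, we get $\mu(B)\le r'$. By the same lemma this holds for all nonempty $B$ with $|B|\le r+1$. These $L_B$ are thus semisimple by Corollary~\ref{mu}, and so is $V$ by Proposition~\ref{helly}.
\end{proof}

\section{Applications}\label{applications}

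For a net generated by a finite set $H$, the intersection property need only be checked on the hull of $H$, by \cite[Prop.~6.4 and Lem.~8.3]{ESV}. The hull can be arbitrarily large even when $|H|=2$. We replace it by a set whose size is bounded in terms of $|H|$ and $n$.

\begin{Def}
The \emph{core} of a finite set $H\subseteq Q_0$ is the set of vertices $v$ such that, for any two arrow types, there is a path from $H-\{v\}$ to $v$ using neither of them.
\end{Def}

Equivalently, $\fb_v:=(x^{\delta(h,v)}\mid h\in H-\{v\})$ has height at least $3$. If $v$ is in the core, each $v_i-v_0$ equals $h_i-h_0$ for some $h\in H$. So the core has at most $|H|^n$ vertices.

\begin{proposition}\label{core}
An exact linked net in $\A$ generated by a finite set $H$ is semisimple if and only if it satisfies $E_2,\dots,E_n$ at each vertex of the core of $H$. All such nets are semisimple if and only if the core is empty.
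\end{proposition}

\begin{proof}
Suppose $V$ is generated by $H$ and is not semisimple. The sources occurring in $F$ then lie in $H$. For $v$ as in Proposition~\ref{flag},
\[
Z_v\subseteq(\fp_TF)_v=\bigoplus_{h\in H-\{v\}}F(h)_v\subseteq(\fb_vF)_v.
\]
So $\fb_v\not\subseteq\fp_B$ whenever $|B|\le2$. Thus $v$ is in the core, and one of the $E_j$ fails there. Conversely, if $v$ is in the core, form $V(\fb_v)$ with the generators $x^{\delta(h,v)}$. Its translate by $v$ is generated by $H$ and is not semisimple, by Proposition~\ref{example}.
\end{proof}

The core is clearly empty if $n=1$. It is also empty for a polygon. Indeed, the core lies in the hull, a polygon is its own hull \cite[Prop.~5.10]{ESV}, and the paths reaching one of its vertices from the others have an arrow type in common.

We finish by showing that Theorem~\ref{count} and Proposition~\ref{core} remain sharp for nets of geometric origin. Let $R$ be a discrete valuation ring with uniformizer $t$ and residue field $k$. Let $\mathcal X$ be a regular scheme, flat and projective over $R$, whose special fiber $X$ is reduced and connected with components $X_0,\dots,X_n$. Put $D_u:=\sum u_iX_i$ for $u\in\Z^T$. Given an invertible sheaf $\mathcal L$ on $\mathcal X$ and a space $V_\eta$ of its sections over the generic fiber, let $V_u$ be the image of $V_\eta\cap H^0(\mathcal X,\mathcal L(D_u))$ in $H^0(X,\mathcal L(D_u)|_X)$. Multiplication by $t$ identifies $V_{u+e_T}$ with $V_u$, and the inclusions of sheaves make $V$ an exact linked net of dimension $\dim V_\eta$ \cite[Prop.~3.2 and its proof]{ESV}. Its maps $x_i$ commute.

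\begin{proposition}\label{geometric}
For each such $\mathcal X$, each of the nets $V(\fb)$ of Section~\ref{onerelation} is isomorphic to the net of some pair $(\mathcal L,V_\eta)$.
\end{proposition}

\begin{proof}
For each $i\in T$ choose an index $p(i)$ with $b_{p(i),i}=0$. Let $\mathcal L$ be a high power of an ample sheaf, and put
\[
\mathcal M_{i,p}:=\mathcal L(-D_{b_p}-D_{b_{p(i)}}-D_{e_{T-i}})\quad\text{for }p\ne p(i).
\]
By Serre vanishing, all sections of $\mathcal M_{i,p}|_{X_i}$ lift to $\mathcal X$. Since $\dim X_i>0$, we may assume they form a space of dimension at least $q$. So we can choose successively $f_{i,p}\in H^0(\mathcal X,\mathcal M_{i,p})$ such that, for each $i$, the $t^{-b_{p,i}}f_{i,p}$ for $p\ne p(i)$ restrict to $k$-linearly independent rational sections of $\mathcal L|_{X_i}$. Put
\[
f_{i,p(i)}:=-\sum_{p\ne p(i)}f_{i,p}\quad\text{and}\quad s_p:=\sum_{i\in T}f_{i,p}.
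\]
Then $s_p\in H^0(\mathcal X,\mathcal L(-D_{b_p}))$ and $\sum_ps_p=0$. Also, $t^{-b_{p,i}}s_p$ and $t^{-b_{p,i}}f_{i,p}$ have the same value at the generic point of $X_i$. Let $V_\eta$ be spanned by the $s_p$. Then $\dim V_\eta\le q-1$, and $g_p\mapsto s_p$ defines a map of nets $V(\fb)\to V$. It is enough to show that this map is injective.

Let $y$ be a nonzero homogeneous element of $V(\fb)$. By \eqref{M}, $y\notin x_iV(\fb)$ for some $i$. By \eqref{K}, $x_{T-i}^cy\ne0$ for every $c$. For large $c$ we can use $\rho$ to eliminate $g_{p(i)}$, and write
\[
x_{T-i}^cy=\sum_{p\ne p(i)}\lambda_px^{a_p}g_p,
\]
where no $x^{a_p}$ involves $x_i$ and the $\lambda_p\in k$ are not all zero. Represent the degree of this element by $u\in\Z^T$ with $u_i=0$. At the generic point of $X_i$, its image in $V_u$ has the value $\sum\lambda_p(t^{-b_{p,i}}f_{i,p})|_{X_i}$, which is nonzero. So $y$ has nonzero image.
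\end{proof}

\end{document}
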